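\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setenumerate{label={\rm (\alph{*})}}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Cg}{\mathcal{C}^{\alpha}_g}
\newcommand{\clA}{\mathcal{A}}
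\newcommand{\clE}{\mathcal{E}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clK}{\mathcal{K}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\clQ}{\mathcal{Q}}
\newcommand{\clR}{\mathcal{R}}
\newcommand{\clU}{\mathcal{U}}
\newcommand{\les}{\lesssim}
\newcommand{\tu}{\tilde u}
\newcommand{\tw}{\tilde w}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Optimal regularity of RDS generated by 3D NSE]{Optimal regularity of random dynamical systems generated by the 3D Navier-Stokes equation with rough transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cardona, Hofmanov\'a, Nilssen and Rana proved that the three-dimensional Navier-Stokes system with a rough transport noise of H\"older exponent $\alpha>\frac13$ generates a measurable random dynamical system, and left open whether it can be made continuous. For every $\alpha>0$, we select a semiflow which is of the first Baire class, jointly in the initial condition and the rough path. For every realization of the noise, the resulting random dynamical system is continuous at a dense $G_\delta$ set of points. The selection is made in a single step, with the energy serving as a clock. We also show that the first Baire class is optimal. For smooth noise coefficients and every rough path, there is a dense set of initial velocities at which every selection is discontinuous. This last result uses the unstable self-similar solution of Hou, Wang and Yang.
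\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Most of the theory of random dynamical systems assumes that the cocycle depends continuously on the initial state, see \cite{Arnold}. For a well-posed equation driven by a rough path, this continuity comes together with uniqueness. The two-dimensional Navier-Stokes equations are an example \cite{HLN21}.

Without uniqueness, one can work with trajectory spaces \cite{FS96,Sell} or with set-valued dynamics \cite{Ball,MRR}. One can also select a single solution for each initial state so that the semigroup property holds. This approach goes back to Krylov's Markov selections \cite{Krylov}, see also \cite{FR08}. It was adapted to semiflows by Cardona and Kapitanski \cite{CK}, and to compressible fluids in \cite{Basaric,BFH}. It minimizes countably many functionals one after another and produces a Borel map. A Borel map, however, need not have any point of continuity. When the solution sets are convex, as for generalized solutions of the Euler equations, shorter procedures are available \cite{ELS,FJL}. For weak solutions of the Navier-Stokes equations there is no such convexity.

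We study the system
\begin{equation}\label{eq:NS}
\partial_t u+u\cdot\nabla u+\nabla p=\Delta u+\sigma_k\cdot\nabla u\,\dot z^k,\qquad \nabla\cdot u=0,\qquad u(0)=u_0,
\end{equation}
on the torus $\T^3$. The vector fields $\sigma_1,\dots,\sigma_K$ are divergence-free, repeated indices are summed, and $z$ lifts to a geometric $\alpha$-H\"older rough path $\bZ$. For $\alpha>\frac13$, weak solutions were constructed by Hofmanov\'a, Leahy and Nilssen \cite{HLN19}. In the same range, Cardona, Hofmanov\'a, Nilssen and Rana \cite{CHNR} added the energy $E$ to the state and obtained a Borel semiflow and a measurable random dynamical system. They singled out the passage from measurability to continuity as a major open question.

We determine how far measurability can be improved. Recall that a map between metric spaces is of \emph{Baire class one} if preimages of open sets are $F_\sigma$ sets, and of \emph{Baire class two} if they are countable unions of $G_\delta$ sets \cite[Section 24]{Kechris}. Continuous maps form class zero. Our first result is the following, see Theorem~\ref{thm:semiflow}.

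\begin{Theorem*}
Let $\alpha\in(0,\frac12]$ and $\sigma_k\in W^{\lfloor1/\alpha\rfloor,\infty}$. There is a selection of weak solutions to \eqref{eq:NS},
\[
U:[u_0,E_0,\bZ]\mapsto[u,E],
\]
which has the semigroup property at all times and is of Baire class one.
\end{Theorem*}

For $\alpha>\frac13$, the hypotheses and the notion of solution are those of \cite{CHNR}. To our knowledge the result is new even without noise.

Selections of the first class for upper semicontinuous set-valued maps are classical \cite{KRN}. The difficulty is to obtain the semigroup property as well. We record the velocity and the future of the noise at the times when the energy crosses a rational level. We then encode these records in the ternary digits of a single lower semicontinuous functional. Since no absolute time enters, minimizing this functional is compatible with shifts. The equation determines the speed at which a trajectory is run, and this makes the functional injective on each solution set. Hence one minimization suffices. To reach all $\alpha>0$ we use a higher order remainder estimate of the type proved by Nilssen and Vean \cite{NV}.

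Passing to random rough paths gives our second result, see Theorem~\ref{thm:rds}. It covers fractional Brownian motion with Hurst parameter $H>\frac14$.

\begin{Theorem*}
If $\bZ$ is a geometric $\alpha$-H\"older rough path cocycle, then \eqref{eq:NS} generates a measurable random dynamical system $\Phi$ such that, for every $\omega$, the map
\[
(t,[u_0,E_0])\mapsto\Phi(t,\omega,[u_0,E_0])
\]
is continuous in the norm topology at each point of a dense $G_\delta$ set.
\end{Theorem*}

Continuity at a point refers here to arbitrary perturbations, not only to perturbations inside the $G_\delta$ set. Our third result shows that the first Baire class is optimal, and answers the question of \cite{CHNR} in the negative. See Theorem~\ref{thm:disc}.

\begin{Theorem*}
Let the $\sigma_k$ be smooth and let $0\le s<\frac12$. There is a dense set of divergence-free $u_0\in W^{s,2}$ with the following property. For every rough path, every selection of weak solutions and all sufficiently small $t>0$, the velocity at time $t$ is discontinuous at $u_0$, as a map from $W^{s,2}$ to $L^2$ with its weak topology.
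\end{Theorem*}

The proof uses the unstable self-similar solution from the preprint of Hou, Wang and Yang \cite{HWY}. Its construction is computer-assisted and has been formalized in Lean \cite{Lean}. Other recent proofs of non-uniqueness without force are given in \cite{CIJP,HQSZ}. On $\R^3$ and without noise, discontinuity follows directly from these works and weak-strong uniqueness. We show that it persists on the torus, for a dense set of data, under an arbitrary fixed rough path. The instability mechanism is due to Jia and \v Sver\'ak \cite{JS}, and our localization is in the spirit of Albritton, Bru\'e and Colombo \cite{ABC}. The first two theorems are independent of these results.

Like \cite{CHNR}, we keep the energy as a state variable. The semiflow of \cite{CHNR} also maximizes the energy dissipation. We obtain a semiflow with this additional property in Baire class two, and we do not know whether there is one in class one.

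Section~\ref{sec:notation} fixes the setting. Section~\ref{sec:semiflow} constructs the semiflow and Section~\ref{sec:rds} the random dynamical system. Section~\ref{sec:disc} proves the failure of continuity. Appendix~\ref{app:apriori} contains the remainder estimate, and Appendix~\ref{app:flow} a transformation which removes the noise.

\section{Notation}\label{sec:notation}

Let $\R_+=[0,\infty)$ and $\T^3=(\R/2\pi\mathbb Z)^3$. We write $a\les b$ for $a\le Cb$. Throughout the paper,
\[
\alpha\in(0,\tfrac12],\qquad N=\lfloor1/\alpha\rfloor,\qquad \gamma=(N+1)\alpha\in(1,1+\alpha],
\]
and $\sigma_1,\dots,\sigma_K\in W^{N,\infty}(\T^3;\R^3)$ are divergence-free. The norm of $\bW^j=W^{j,2}(\T^3;\R^3)$ is $|f|_j=\|(1-\Delta)^{j/2}f\|_{L^2}$, and $(\cdot,\cdot)$ denotes the $L^2$ pairing.

\subsection{Helmholtz--Leray projection}

Let $P$ be the Helmholtz--Leray projection, $Q=\Id-P$ and $\bH^j=P\bW^j$. Set
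\[
B(v,w)=P\Div(v\otimes w)=P\partial_i(v^iw),\qquad F(v)=\Delta v-B(v,v).
\]
By the Sobolev inequalities,
\begin{equation}\label{eq:F}
|F(v)|_{-1}\les|v|_1+|v|_0^{1/2}|v|_1^{3/2},\qquad |F(v)-F(w)|_{-3}\les(1+|v|_0+|w|_0)|v-w|_0 .
\end{equation}
With $D_k=\sigma_k\cdot\nabla$, define
\begin{equation}\label{eq:V}
V_k=PD_kP+QD_kQ=D_k+C_k,\qquad C_k=-[P,[P,D_k]].
\end{equation}
The operator $V_k$ is skew-symmetric, commutes with $P$, and equals $P(\sigma_k\cdot\nabla)$ on divergence-free fields. It maps $\bH^{j+1}$ boundedly to $\bH^j$ for $0\le j\le N$, and by duality for $-N-1\le j<0$.

\begin{Lemma}\label{lem:Lie}
Let $L$ be a real Lie polynomial of degree at most $N$ in $V_1,\dots,V_K$. Then $L$ maps $\bH^1$ boundedly to $\bH^0$, and $(Lv,v)=0$ for $v\in\bH^1$.
\end{Lemma}

\begin{proof}
Let $R_{il}=\partial_i\Delta^{-1}\partial_l$. Let $\clA_j$ be the algebra generated by these operators and by multiplications by matrix fields of class $W^{j,\infty}$. Its elements are bounded on $\bW^0,\dots,\bW^j$, and it contains $P$. For a divergence-free Lipschitz field $b$ we have $[b\cdot\nabla,\partial_i]=-(\partial_ib^l)\partial_l=-\partial_l\circ(\partial_ib^l)$. Hence
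\begin{equation}\label{eq:comm}
[b\cdot\nabla,R_{in}]=-(\partial_ib^l)R_{ln}-R_{il}(\partial_nb^l)+R_{il}(\partial_lb^m+\partial_mb^l)R_{mn}.
\end{equation}
This is a direct computation for smooth $b$, and follows in general by mollification. Thus $[b\cdot\nabla,\clA_j]\subset\clA_{j-1}$ if $b\in W^{j,\infty}$ and $j\ge1$.

Say that an operator has type $j$ if it is skew-symmetric and of the form $b\cdot\nabla+C$, with $b\in W^{j+1,\infty}$ divergence-free and $C\in\clA_j$. By \eqref{eq:V}, each $V_k$ has type $N-1$. For $j\ge1$, the commutator of two operators of type $j$ has type $j-1$. So every bracket of length at most $N$ has type $0$, which proves the claim.
\end{proof}

\subsection{Rough path theory}

The lift $\bZ_{st}=(1,Z^{(1)}_{st},\dots,Z^{(N)}_{st})$ of a smooth path $z:\R_+\to\R^K$ has the components
\[
Z_{st}^{k_1\dots k_n}=\int_{s<r_1<\dots<r_n<t}dz^{k_1}_{r_1}\cdots dz^{k_n}_{r_n}.
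\]
The space $\Cg$ of geometric $\alpha$-H\"older rough paths is the completion of the set of such lifts for the seminorms
\[
\|\bZ\|_{\alpha,T}=\max_{1\le n\le N}\ \sup_{0\le s<t\le T}\frac{|Z^{(n)}_{st}|}{(t-s)^{n\alpha}},\qquad T>0.
\]
It is a Polish space. Its elements satisfy Chen's relation $\bZ_{st}=\bZ_{sr}\otimes\bZ_{rt}$ in the truncated tensor algebra $T^N(\R^K)$, and $\log\bZ_{st}$ is a Lie polynomial, see \cite{FV}. The shift is $(S_h\bZ)_{st}=\bZ_{s+h,t+h}$. We set $A^0_{st}=\Id$ and
\[
A^n_{st}=Z^{k_1\dots k_n}_{st}\,V_{k_n}\cdots V_{k_1},\qquad\text{so that}\qquad A^n_{st}=\sum_{j=0}^nA^j_{rt}A^{n-j}_{sr}.
\]
A control is a continuous, nonnegative, superadditive function $\varpi(s,t)$ vanishing on the diagonal.

\subsection{Definition of weak solution}

Let $u:[0,T]\to\bH^0$ be bounded and let $f\in L^1(0,T;\bH^{-1})$. We say that
\begin{equation}\label{eq:rough}
du=f\,dt+V_ku\,d\bZ^k\quad\text{on }[0,T]
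\end{equation}
if the remainder
\[
u^\natural_{st}=u_t-\sum_{n=0}^NA^n_{st}u_s-\int_s^tf_r\,dr
\]
satisfies $|u^\natural_{st}|_{-N-1}\le\varpi(s,t)^\gamma$ for some control $\varpi$ and all $0\le s\le t\le T$.

The state space is
\[
\bD=\{[x,e]\in\bH^0\times\R_+:\tfrac12|x|_0^2\le e\}.
\]
We write $\bD_w$ for this set with the weaker topology of $\bH^{-1}\times\R$.

\begin{Definition}[Weak solution]\label{def:sol}
A pair $[u,E]$ is a weak solution to \eqref{eq:NS} with data $[u_0,E_0]\in\bD$ and $\bZ\in\Cg$ if
\begin{enumerate}
\item $u:\R_+\to\bH^0$ is weakly continuous, starts from $u_0$, and belongs to $L^2_{\rm loc}(\R_+;\bH^1)$;
\item $E$ is left-continuous, $E(0)=E_0$, and $E(t)=\frac12|u_t|_0^2$ for a.e. $t$;
\item $E(t)+\int_s^t|\nabla u_r|_0^2\,dr\le E(s)$ for all $0\le s\le t$;
\item \eqref{eq:rough} holds with $f=F(u)$ for every $T>0$.
\end{enumerate}
\end{Definition}

For $\alpha>\frac13$ this is the definition of \cite{CHNR}, and our $E(t)$ is their state variable $E(t-)$. They require the remainder bound only on short intervals. Since $u^\natural$ is locally bounded, that restriction is removed by enlarging the control. By weak lower semicontinuity, $[u_t,E(t)]\in\bD$ for every $t$. If $E_0=\frac12|u_0|_0^2$, then (b) and (c) amount to Leray's strong energy inequality.

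\section{Semiflow Selection}\label{sec:semiflow}

The spaces of data and of trajectories are
\[
\bY=\bD_w\times\Cg,\qquad \bX=C_{\rm loc}(\R_+;\bH^{-1})\times L^1_{\rm loc}(\R_+).
\]
For $y=[u_0,E_0,\bZ]\in\bY$, let $\clU(y)\subset\bX$ be the set of weak solutions with data $y$. Put
\[
\clG=\{(y,w):y\in\bY,\ w\in\clU(y)\},
\]
and let $\pi:\clG\to\bY$ be the projection. For $w=[u,E]\in\clU(y)$ we write $w(t)=[u_t,E(t)]$.

\begin{Definition}
A \emph{semiflow selection} is a Borel map $U:\bY\to\bX$ such that, for all $y=[u_0,E_0,\bZ]$, we have $U(y)\in\clU(y)$ and
\begin{equation}\label{eq:semigroup}
U(y)(s+t)=U\big(U(y)(s),S_s\bZ\big)(t),\qquad s,t\ge0.
\end{equation}
A solution $[u,E]\in\clU(y)$ is \emph{admissible} if every $[u',E']\in\clU(y)$ with $E'\le E$ satisfies $E'=E$.
\end{Definition}

The next two subsections follow the arguments of \cite{CHNR}, now for arbitrary $\alpha$.

\subsection{Sequential stability}

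\begin{Proposition}\label{prop:stab}
If $y^m\to y$ in $\bY$ and $w^m\in\clU(y^m)$, then a subsequence of $(w^m)$ converges in $\bX$ to an element of $\clU(y)$. In particular, each $\clU(y)$ is compact and $\pi$ maps closed subsets of $\clG$ to closed sets. Moreover, $\clU(y)$ is never empty.
\end{Proposition}

\begin{proof}
Write $w^m=[u^m,E^m]$ and fix $T$. The sequence $u^m$ is bounded in $L^\infty(0,T;\bH^0)\cap L^2(0,T;\bH^1)$. By \eqref{eq:F}, $F(u^m)$ is bounded in $L^{4/3}(0,T;\bH^{-1})$. Hence
\[
\varpi_m(s,t)=t-s+\int_s^t|F(u^m_r)|_{-1}\,dr\les(t-s)^{1/4}.
\]
Lemma~\ref{lem:apriori} gives, uniformly in $m$,
\[
|u^m_t-u^m_s|_{-1}\les\varpi_m(s,t)^\alpha,\qquad |u^{m,\natural}_{st}|_{-N-1}\les\varpi_m(s,t)^\gamma .
\]
We apply the theorems of Arzel\`a--Ascoli and Helly, and a diagonal argument in $T$. Along a subsequence, $u^m\to u$ in $C([0,T];\bH^{-1})$, the additive controls $\varpi_m$ converge uniformly to a control, and $E^m$ converges pointwise and in $L^1(0,T)$. By interpolation, $u^m\to u$ in $L^2(0,T;\bH^0)$.

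Let $E$ be the left-continuous version of $\lim E^m$, with $E(0)=E_0$. Conditions (a)--(c) follow from these convergences and weak lower semicontinuity. By \eqref{eq:F}, each term of $u^{m,\natural}_{st}$ converges in $\bH^{-N-1}$. This gives (d).

For smooth $z$, the Galerkin method yields a pair satisfying (a)--(c) and $\partial_tu=F(u)+V_ku\,\dot z^k$, since the transport term does not contribute to the energy. In this case
\begin{equation}\label{eq:smoothz}
u^\natural_{st}=\int_s^tV_k(u_r-u_s)\dot z^k_r\,dr-\sum_{n=2}^NA^n_{st}u_s .
\end{equation}
The right side is $O\big((t-s+\int_s^t|F(u)|_{-1})^2\big)$ in $\bH^{-N-1}$, so (d) holds. Lifts of smooth paths are dense in $\Cg$, and the first part gives existence for every $y$.
\end{proof}

\subsection{Shift invariance and continuation property}

Let $S_Tw=w(T+\cdot)$. Let $w\cup_Tw'$ be the path equal to $w$ on $[0,T]$ and to $w'(\cdot-T)$ afterwards.

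\begin{Lemma}\label{lem:shift}
Let $y=[u_0,E_0,\bZ]$, $w\in\clU(y)$, $T\ge0$ and $y'=[w(T),S_T\bZ]$. Then $S_Tw\in\clU(y')$, and $w\cup_Tw'\in\clU(y)$ for every $w'\in\clU(y')$.
\end{Lemma}

\begin{proof}
Everything is immediate from Definition~\ref{def:sol}, except the bound on the remainder of $w\cup_Tw'$ for $s<T<t$. That bound follows from the identity \eqref{eq:chen} with $r=T$, and from Lemma~\ref{lem:apriori} applied to the two pieces.
\end{proof}

\subsection{The energy as a clock}

Let $(y,w)\in\clG$ with $w=[u,E]$. For a constant field $c$ we have $(u_t-u_s,c)=(u^\natural_{st},c)$. Summing over fine partitions shows that the spatial mean $\langle u_t\rangle$ is conserved. Define
\[
\clE(t)=E(t)-\tfrac12|\langle u_0\rangle|_0^2\ge0.
\]
The Poincar\'e inequality gives $|\nabla u_t|_0^2\ge2\clE(t)$ for a.e. $t$. Therefore
\begin{equation}\label{eq:decay}
\clE(t)\le e^{-2(t-s)}\clE(s),\qquad 0\le s\le t.
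\end{equation}
In particular, $\clE$ takes each positive value at most once. For $q\ge0$, let $\tau_q=\tau_q(y,w)$ be the length of the interval $\{t\ge0:\clE(t)>q\}$. For $q>0$ it is finite, and we put
\[
\xi_q(y,w)=\big(u_{\tau_q},\,\bZ_{\tau_q,\tau_q+\cdot}\big)\in\Xi:=\bH^{-1}\times C_{\rm loc}(\R_+;T^N(\R^K)).
\]

\begin{Lemma}\label{lem:cont}
The maps $\tau_q(y,w)$ and $\xi_q(y,w)$ are continuous in $(q,y,w)\in(0,\infty)\times\clG$.
\end{Lemma}

\begin{proof}
We have $\tau_q=\int_0^\infty\mathbf 1_{\{\clE(t)>q\}}\,dt$. Along a convergent sequence the integrands converge in measure, because $\{\clE=q\}$ contains at most one point. By \eqref{eq:decay} they are supported in a fixed bounded interval. Hence $\tau_q$ is continuous, and then so is $\xi_q$.
\end{proof}

The record $\xi_q$ does not include the time $\tau_q$. The next result shows that the time can nevertheless be recovered.

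\begin{Proposition}\label{prop:inj}
If $w^1,w^2\in\clU(y)$ and $\xi_q(y,w^1)=\xi_q(y,w^2)$ for all $q>0$, then $w^1=w^2$.
\end{Proposition}

\begin{proof}
Write $w^i=[u^i,E^i]$ and $\tau^i_q=\tau_q(y,w^i)$. Let $x_q$ be the common value of $u^1_{\tau^1_q}$ and $u^2_{\tau^2_q}$. The function $d(q)=\tau^1_q-\tau^2_q$ is continuous on $(0,\infty)$ and vanishes for large $q$.

It suffices to prove that $d=0$. Indeed, the monotone functions $\clE^1$ and $\clE^2$ then have the same distribution, so $E^1=E^2$. The times $\tau_q$ with $q>0$ cover $[0,\tau_0)$, so $u^1=u^2$ on that interval. From time $\tau_0$ on, both velocities equal $\langle u_0\rangle$.

Suppose instead that $(q_1,q_2)$ is a component of $\{d\ne0\}$. Then $q_2<\infty$ and $d(q_2)=0$. Put $t_0=\tau^1_{q_2}=\tau^2_{q_2}$.

\emph{Step 1. The equation is autonomous after $t_0$.} Let $\zeta(t)=\bZ_{t,t+\cdot}$. By Chen's relation, $\zeta(a)=\zeta(b)$ implies $\zeta(a+h)=\zeta(b+h)$ for all $h\ge0$. So for $q\in(q_1,q_2)$, the continuous function $\zeta$ has period $|d(q)|$ on $[\min_i\tau^i_q,\infty)$. As $q\uparrow q_2$, these periods tend to zero and the left endpoints tend to $t_0$. Hence $\zeta$ is constant on $[t_0,\infty)$.

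It follows that $h\mapsto\bZ_{t_0,t_0+h}$ is a continuous one-parameter semigroup. Taking logarithms, we find a Lie polynomial $\ell$ with $\bZ_{st}=\exp((t-s)\ell)$ for $t_0\le s\le t$. Thus
\[
\sum_{n=1}^NA^n_{st}=(t-s)L+O((t-s)^2)
\]
as operators from $\bH^{-1}$ to $\bH^{-N-1}$, where $L$ is a Lie polynomial of degree at most $N$ in the $V_k$. Summing the definition of the remainder over fine partitions gives
\begin{equation}\label{eq:auton}
u^i_t-u^i_s=\int_s^tG(u^i_r)\,dr,\qquad t_0\le s\le t,\qquad G=F+L:\bH^0\to\bH^{-N-1}.
\end{equation}

\emph{Step 2. The speed is determined.} By Lemma~\ref{lem:Lie}, $(G(v),v)=-|\nabla v|_0^2$ for $v\in\bH^1$. So $G(u^i_t)\ne0$ for a.e. $t<\tau^i_0$.

Let $\mu^i=-d\tau^i$ be the Stieltjes measure of the continuous non-increasing function $q\mapsto\tau^i_q$. Its image under $\tau^i$ is Lebesgue measure on $[0,\tau^i_0)$. Therefore $G(x_q)\ne0$ for $(\mu^1+\mu^2)$-a.e. $q$. For $q_1<q<q'<q_2$, a change of variables in \eqref{eq:auton} gives
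\[
\int_q^{q'}G(x_r)\,\mu^1(dr)=x_q-x_{q'}=\int_q^{q'}G(x_r)\,\mu^2(dr).
\]
If $\varrho^i$ is the density of $\mu^i$ with respect to $\mu^1+\mu^2$, then $(\varrho^1-\varrho^2)G(x_\cdot)=0$ almost everywhere on $(q_1,q_2)$. So $\mu^1=\mu^2$ there, and $d$ is constant on $(q_1,q_2)$. Since $d(q_2)=0$, this is a contradiction.
\end{proof}

\subsection{Selection in one step}

Fix a countable base of open sets of $\Xi$. Let $(q_k,O_k)_{k\ge1}$ enumerate all pairs consisting of a positive rational number and a member of this base. On $\clG$ define
\[
I(y,w)=\sum_{k\ge1}3^{-k}\,\mathbf 1_{O_k}\big(\xi_{q_k}(y,w)\big),\qquad I_0(y,w)=\int_0^\infty\clE(t)\,dt .
\]

\begin{Lemma}\label{lem:I}
\begin{enumerate}
\item $I$ is lower semicontinuous and $I_0$ is continuous.
\item $I(y,\cdot)$ is injective on $\clU(y)$.
\item In the setting of Lemma~\ref{lem:shift}, the difference $I(y,w\cup_Tw')-I(y',w')$ does not depend on $w'\in\clU(y')$. The same holds for $I_0$.
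\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:cont} and \eqref{eq:decay}.

The value of $I$ determines each of its ternary digits. It therefore determines $\xi_q$ for rational $q$, and by continuity for all $q>0$. Now (b) follows from Proposition~\ref{prop:inj}.

For (c), let $\clE$ be the function associated with $w$. If $q<\clE(T)$, then $\tau_q(y,w\cup_Tw')=T+\tau_q(y',w')$. Hence $\xi_q(y,w\cup_Tw')=\xi_q(y',w')$, and the corresponding terms cancel. If $q\ge\clE(T)$, then $\tau_q(y,w\cup_Tw')=\tau_q(y,w)\le T$ and $\tau_q(y',w')=0$, so neither term depends on $w'$. For $I_0$ the difference is $\int_0^T\clE(t)\,dt$.
\end{proof}

\begin{Theorem}\label{thm:semiflow}
The system \eqref{eq:NS} has a semiflow selection $U:\bY\to\bX$ of Baire class one. It also has a semiflow selection of Baire class two whose values are admissible.
\end{Theorem}

\begin{proof}
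By Proposition~\ref{prop:stab} and Lemma~\ref{lem:I}, the functional $I(y,\cdot)$ has exactly one minimizer on $\clU(y)$. We call it $U(y)$.

Let $w=U(y)$, and let $T$ and $y'$ be as in Lemma~\ref{lem:shift}. Since $w=w\cup_TS_Tw$, the path $S_Tw$ minimizes $w'\mapsto I(y,w\cup_Tw')$ on $\clU(y')$. By Lemma~\ref{lem:I}(c) it also minimizes $I(y',\cdot)$. Thus $S_Tw=U(y')$, which is \eqref{eq:semigroup}.

Let $O\subset\bX$ be open. The sets
\[
\clK_r=\{(y,w)\in\clG:I(y,w)\le r\},\qquad \clK_r'=\{(y,w)\in\clK_r:w\notin O\}
\]
are closed. We claim that
\begin{equation}\label{eq:Fsigma}
U^{-1}(O)=\bigcup_{r\in\mathbb Q}\pi(\clK_r)\setminus\pi(\clK_r').
\end{equation}
If $y\in\pi(\clK_r)$, then $(y,U(y))\in\clK_r$. If moreover $y\notin\pi(\clK_r')$, then $U(y)\in O$. Conversely, let $U(y)\in O$. The minimum of $I(y,\cdot)$ on the compact set $\clU(y)\setminus O$ is strictly larger than $I(y,U(y))$, with the convention $\min\emptyset=\infty$. Any rational $r$ between these two values puts $y$ in the right side of \eqref{eq:Fsigma}. This proves the claim. As $\pi$ is a closed map and $\bY$ is metrizable, \eqref{eq:Fsigma} is an $F_\sigma$ set.

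For the second assertion, let $U_{\rm ad}(y)$ minimize $I(y,\cdot)$ on the compact set of minimizers of $I_0(y,\cdot)$. Every minimizer of $I_0$ is admissible. The semigroup property follows from Lemma~\ref{lem:I}(c) as before.

For closed $\clK\subset\clG$ put $m_\clK(y)=\min\{I_0(y,w):(y,w)\in\clK\}$. This function is lower semicontinuous, because $\pi$ is closed. The set $\pi_0(\clK)=\{m_\clK=m_\clG\}$ is a $G_\delta$ set, since its complement is $\bigcup_{c\in\mathbb Q}\{m_\clG\le c<m_\clK\}$. The proof of \eqref{eq:Fsigma} applies with $U_{\rm ad}$ and $\pi_0$ in place of $U$ and $\pi$. So $U_{\rm ad}^{-1}(O)$ is a countable union of $G_\delta$ sets.
\end{proof}

By Baire's theorem, a map of Baire class one from a complete metric space to a separable metric space is continuous at each point of a dense $G_\delta$ set \cite[Theorem 24.14]{Kechris}. This gives the following.

\begin{Corollary}\label{cor:generic}
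Let $\iota$ be a continuous map from a complete metric space into $\bY$. Then the points of continuity of $U\circ\iota$ form a dense $G_\delta$ set.
\end{Corollary}

For instance, one may fix the rough path and vary the initial condition. One may also fix the initial condition. Then, for a generic rough path, the selected solutions of every Wong--Zakai approximation converge without passing to a subsequence.

\begin{Remark}
Two successive minimizations can already destroy all points of continuity. Let $\vartheta(x)=1/n$ if $x$ is rational with reduced denominator $n$, and let $\vartheta(x)=0$ otherwise. The map $x\mapsto\{(0,0),(0,1),(-\vartheta(x),1)\}$ on $[0,1]$ has compact graph. If we minimize the first coordinate and then the second, the second coordinate of the selection is $\mathbf 1_{\mathbb Q}$. This is why $I$ has to be injective.
\end{Remark}

\section{Random dynamical system}\label{sec:rds}

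Let $(\Omega,\mathcal F,\mathbb P,(\theta_t)_{t\ge0})$ be a measurable metric dynamical system. A \emph{measurable random dynamical system} on $\bD$ is a measurable map $\Phi:\R_+\times\Omega\times\bD\to\bD$ such that
\[
\Phi(0,\omega)=\id,\qquad\Phi(t+s,\omega)=\Phi(t,\theta_s\omega)\circ\Phi(s,\omega)
\]
for all $s,t\ge0$ and $\omega\in\Omega$, see \cite{Arnold}. A \emph{geometric $\alpha$-H\"older rough path cocycle} is a measurable map $\bZ:\Omega\to\Cg$ with $\bZ(\theta_s\omega)=S_s\bZ(\omega)$ for all $s$ and $\omega$. Fractional Brownian motion provides an example when $\frac14<\alpha<H$, see \cite{BRS,FV}.

\begin{Theorem}\label{thm:rds}
Let $\bZ$ be a geometric $\alpha$-H\"older rough path cocycle, and let $U$ be the semiflow of Baire class one from Theorem~\ref{thm:semiflow}. Then
\[
\Phi(t,\omega,x)=U(x,\bZ(\omega))(t)
\]
is a measurable random dynamical system on $\bD$. For every $\omega$ there is a dense $G_\delta$ set $\mathbf G_\omega\subset\bD$ such that the following holds, with the norm topology on $\bD$.
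\begin{enumerate}
\item If $x\in\mathbf G_\omega$ and $x^n\to x$ in $\bD$, then the corresponding velocities converge in $C_{\rm loc}(\R_+;\bH^{-1})$ and in $L^2_{\rm loc}(\R_+;\bH^0)$.
\item If $x\in\mathbf G_\omega$, then $\Phi(\cdot,\omega,\cdot)$ is continuous at $(t,x)$ for a.e. $t$.
\item The points of continuity of $\Phi(\cdot,\omega,\cdot)$ form a dense $G_\delta$ subset of $\R_+\times\bD$. For a.e. $t$, those of $\Phi(t,\omega,\cdot)$ form a dense $G_\delta$ subset of $\bD$.
\end{enumerate}
The same assertions hold if the initial states are $[u_0,\frac12|u_0|_0^2]$, with $u_0$ ranging over $\bH^s$ for a fixed $s\ge0$.
\end{Theorem}

\begin{proof}
The cocycle property follows from \eqref{eq:semigroup} and $\bZ(\theta_s\omega)=S_s\bZ(\omega)$. Write $U(y)=[u,E]$. The map $(t,y)\mapsto u_t\in\bH^{-1}$ is continuous in $t$ and Borel in $y$, hence jointly Borel. So is $(t,y)\mapsto E(t)$, because $E(0)=E_0$ and $E(t)=\lim_nn\int_{t-1/n}^tE(r)\,dr$ for $t>0$. Since $\bD$ and $\bD_w$ have the same Borel sets, $\Phi$ is measurable.

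Let $\mathbf G_\omega$ be the set of points of continuity of $x\mapsto U(x,\bZ(\omega))$. It is a dense $G_\delta$ set by Corollary~\ref{cor:generic}. Part (a) follows by interpolation with the bound in $L^2_{\rm loc}(\R_+;\bH^1)$.

For (b), let $[u,E]$ be the solution selected for $x\in\mathbf G_\omega$. For a.e. $t>0$, the function $E$ is continuous at $t$ and $E(t)=\frac12|u_t|_0^2$. Fix such a $t$, let $(t_n,x^n)\to(t,x)$, and let $[u^n,E^n]$ be the corresponding solutions. The $E^n$ are monotone and converge in $L^1_{\rm loc}$, so $E^n(t_n)\to E(t)$. Moreover, $u^n_{t_n}\to u_t$ weakly and
\[
\limsup_n\tfrac12|u^n_{t_n}|_0^2\le\lim_nE^n(t_n)=\tfrac12|u_t|_0^2.
\]
Hence the convergence is strong.

A set of points of continuity is always a $G_\delta$ set. So (c) follows from (b), applied to a countable dense subset of $\mathbf G_\omega$. The proof for $\bH^s$ is the same.
\end{proof}

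\section{Failure of continuity}\label{sec:disc}

In this section the vector fields $\sigma_k$ are smooth.

\begin{Theorem}\label{thm:disc}
There is $u_*\in\bigcap_{s<1/2}\bH^s$, independent of $\alpha$ and of the $\sigma_k$, with the following property. Let $u_0\in u_*+\bH^1$ and $\bZ\in\Cg$. For every sufficiently small $t>0$ there are $c>0$ and two sequences $(x^{0,n})$, $(x^{1,n})$ in $\bH^1$ such that
\begin{enumerate}
\item both sequences converge to $u_0$ in $\bH^s$ for every $s<\frac12$;
\item all weak solutions $[u^{i,n},E^{i,n}]\in\clU(x^{i,n},\frac12|x^{i,n}|_0^2,\bZ)$, $i=0,1$, satisfy $|u^{1,n}_t-u^{0,n}_t|_{-1}\ge c$.
\end{enumerate}
Consequently, no selection of weak solutions is continuous in the initial condition, for any fixed $\bZ$. No random dynamical system on $\bD$ consisting of weak solutions is continuous, for any $\omega$.
\end{Theorem}

The set $u_*+\bH^1$ is dense in $\bH^s$ for $s<\frac12$. Without noise, the local theory of Fujita and Kato \cite{FK} shows that the restriction $s<\frac12$ is necessary.

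\subsection{The unstable profile}

On $\R^3$ we keep the notation $P$ and $|\cdot|_j$. We put $v\odot w=v\otimes w+w\otimes v$. We use the following result from \cite[Theorem 2, Propositions 3 and 4]{HWY}; see also \cite[Section 3.1 and Theorem 4.3]{Lean}.

\begin{Theorem}[Hou, Wang, Yang]\label{thm:HWY}
There are a smooth divergence-free field $\mathsf u$ on $\R^3$ and a field $a$, homogeneous of degree $-1$, such that
\[
|\mathsf u(x)|\les(1+|x|)^{-1},\qquad \mathsf u-a\in L^2(\R^3),\qquad\nabla\mathsf u\in W^{1,2}(\R^3),
\]
and
\[
\Delta\mathsf u+\tfrac12(1+x\cdot\nabla)\mathsf u-P\Div(\mathsf u\otimes\mathsf u)=0.
\]
Moreover, there are $\lambda>0$ and a real divergence-free $\mathsf h\in W^{1,2}(\R^3)$ with $|\mathsf h|_0=1$ and
\[
\Delta\mathsf h+\tfrac12(1+x\cdot\nabla)\mathsf h-P\Div(\mathsf u\odot\mathsf h)=\lambda\mathsf h .
\]
\end{Theorem}

The field $\tu_t(x)=t^{-1/2}\mathsf u(x/\sqrt t)$ solves the Navier-Stokes equations on $\R^3$. By scaling,
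\begin{equation}\label{eq:tu}
\begin{gathered}
|\tu_t(x)|\les(\sqrt t+|x|)^{-1},\qquad |\tu_t-a|_0\les t^{1/4},\qquad \|\tu_t\|_{L^4}^2+|\nabla\tu_t|_0\les t^{-1/4},\\
\|\nabla\tu_t\|_{L^3}\les t^{-1/2},\qquad|\nabla^2\tu_t|_0\les t^{-3/4}.
\end{gathered}
\end{equation}
In particular, on $\R^3$,
\begin{equation}\label{eq:mult}
|\tu_t\odot w|_0\les t^{-1/2}|w|_0,\qquad|\nabla(\tu_t\odot w)|_0\les t^{-1/2}|\nabla w|_0 .
\end{equation}

For fields on $(0,T]\times\T^3$ or $(0,T]\times\R^3$, with $T\le1$, and for $\beta\ge0$, define
\begin{gather*}
\|f\|_{Y^\beta}=\sup_{0<t\le T}t^{\frac14-\beta}\Big(\int_{t/2}^t|f_r|_0^2\,dr\Big)^{1/2},\qquad
[v]_\beta=\sup_{0<t\le T}t^{\frac14-\beta}|v_t|_1+\|(1-\Delta)v\|_{Y^\beta},\\
\|v\|_{X^\beta}=[v]_\beta+\sup_{0<t\le T}t^{-\frac14-\beta}|v_t|_0 .
\end{gather*}
The spaces $X^\beta$ and $Y^\beta$ consist of the divergence-free fields of finite norm. \emph{All constants below are independent of $T$.} Note that $\|f\|_{Y^\beta}\le T^\kappa\|f\|_{Y^{\beta+\kappa}}$ for $\kappa\ge0$. The H\"older and Sobolev inequalities give
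\begin{equation}\label{eq:n}
|\nabla(v\otimes w)|_0\les\mathsf n(v,w):=|v|_1|w|_1^{1/2}|w|_2^{1/2}+|w|_1|v|_1^{1/2}|v|_2^{1/2}.
\end{equation}
By the Cauchy--Schwarz inequality in time,
\begin{equation}\label{eq:prod}
|f_t|_0\les\mathsf n(v_t,w_t)\quad\text{implies}\quad\|f\|_{Y^{\beta+\beta'}}\les[v]_\beta[w]_{\beta'}.
\end{equation}

\subsection{The linearized equation}

On $\R^3$ let $\tilde\clL w=\partial_tw-\Delta w+P\Div(\tu\odot w)$. By \eqref{eq:mult}, the equation $\tilde\clL w=0$ has an evolution operator $\Sigma(t,s)$, $0<s\le t$, on divergence-free $L^2$ fields. It is uniformly bounded for $s\le t\le4s$. The energy estimates in $L^2$ and $W^{1,2}$ show that solutions of $\tilde\clL w=f$ satisfy, for $t\le1$,
\begin{equation}\label{eq:interior}
\sup_{t/2\le r\le t}|w_r|_1+\Big(\int_{t/2}^t|w_r|_2^2\,dr\Big)^{1/2}\les t^{-1/2}|w_{t/4}|_0+\Big(\int_{t/4}^t|f_r|_0^2\,dr\Big)^{1/2}.
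\end{equation}
The same holds for the heat equation on $\T^3$. We also have $\int_0^t|f_r|_0\,dr\les t^{1/4+\beta}\|f\|_{Y^\beta}$, by summation over dyadic intervals.

\begin{Lemma}\label{lem:R3}
There is $\delta\in(0,\min\{\lambda,\frac\alpha2,\frac1{16}\})$ such that $\tilde\clL$ has a linear right inverse from $Y^\delta(\R^3)$ to $X^\delta(\R^3)$, bounded uniformly in $T$.
\end{Lemma}

\begin{proof}
Let $\mathsf D_tw(x)=\sqrt t\,w(\sqrt t\,x)$, so that $|\mathsf D_tw|_0=t^{-1/4}|w|_0$. By scale invariance, $M=\mathsf D_{2t}\Sigma(2t,t)\mathsf D_t^{-1}$ does not depend on $t$.

The operator $\Sigma(2,1)-e^{\Delta}$ is compact. Indeed, suppose that the data of solutions $w^n$ converge weakly to zero at time $1$. By the Aubin--Lions lemma, $w^n\to0$ in $L^2(1,2;L^2_{\rm loc})$. Since $\tu$ decays at infinity, $\tu\odot w^n\to0$ in $L^2(1,2;L^2)$. So the Duhamel term tends to zero in $L^2$.

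Thus $M$ is a compact perturbation of $\mathsf D_2e^\Delta$, whose norm is at most $2^{-1/4}$. The spectrum of $M$ outside the unit disc is therefore finite. Choose $\delta$ in the stated range so that the circle of radius $2^\delta$ contains no spectrum. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the inside and the outside of this circle. They preserve real fields, $M$ is invertible on the range of $\Pi_+$, and for some $\kappa>0$,
\[
\|M^j\Pi_-\|\les2^{(\delta-\kappa)j},\qquad\|M^{-j}\Pi_+\|\les2^{-(\delta+\kappa)j},\qquad j\ge0.
\]

Let $f\in Y^\delta$ and $t_n=2^{-n}T$ for $n\ge0$. Put
\[
g_n=\mathsf D_{t_n}\int_{t_{n+1}}^{t_n}\Sigma(t_n,r)f_r\,dr,\qquad
\mathsf w_n=\sum_{m\ge n}M^{m-n}\Pi_-g_m-\sum_{0\le m<n}M^{m-n}\Pi_+g_m .
\]
Then $|g_n|_0+|\mathsf w_n|_0\les t_n^\delta\|f\|_{Y^\delta}$ and $\mathsf w_n=M\mathsf w_{n+1}+g_n$. Solve $\tilde\clL w=f$ on $[t_{n+1},t_n]$ with initial value $\mathsf D_{t_{n+1}}^{-1}\mathsf w_{n+1}$. By the recursion, these pieces form a solution on $(0,T]$. It satisfies $|w_t|_0\les t^{1/4+\delta}\|f\|_{Y^\delta}$, and \eqref{eq:interior} gives the rest of the $X^\delta$ bound.
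\end{proof}

\subsection{Localization to the torus}

Fix $\chi\in C_c^\infty(\clQ)$, where $\clQ=(-\pi,\pi)^3$, with $\chi=1$ near the origin. Fields compactly supported in $\clQ$ are regarded as fields on either $\R^3$ or $\T^3$. For $w$ on $\R^3$ let $\Lambda w=P(\chi w)$, with the projection taken on $\T^3$. We set
\[
u_*=\Lambda a .
\]

We need three estimates. First, if $\Div w=0$, then $\chi w-\Lambda w=\nabla\Delta^{-1}(\nabla\chi\cdot w)$. Hence $|\Lambda w-\chi w|_{j+1}\les|\nabla\chi\cdot w|_j$ for $j=0,1$, and
\begin{equation}\label{eq:L1}
[\Lambda\tu-\chi\tu]_{1/4}\les1,\qquad[\Lambda w-\chi w]_{\delta+1/2}\les\|w\|_{X^\delta}.
\end{equation}
Second, suppose that $\partial_tw-\Delta w+P\Div\Theta=0$ on $\R^3$. Write $P\Div\Theta=\Div\Theta+\nabla p$ with $|p|_0\les|\Theta|_0$. On the torus, $P(\chi\nabla p)=-P(p\nabla\chi)$. Therefore
\begin{equation}\label{eq:L2}
|(\partial_t-\Delta)\Lambda w+P\Div(\chi\Theta)|_0\les\|w\|_{W^{1,2}(\clQ)}+|\Theta|_0 .
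\end{equation}
Third, the field $m=\chi(1-\chi)\tu$ is bounded by \eqref{eq:tu}. The Gagliardo--Nirenberg inequality gives $\|\nabla m_t\|_{L^4}\les\|m_t\|_{L^\infty}^{1/2}|m_t|_2^{1/2}\les t^{-3/8}$. Thus
\begin{equation}\label{eq:L3}
|\nabla(m_t\otimes w)|_0\les t^{-3/8}\|w\|_{W^{1,2}(\clQ)}.
\end{equation}

On $\T^3$ let $\clL w=\partial_tw-\Delta w+P\Div(\chi\tu\odot w)$.

\begin{Lemma}\label{lem:torus}
For small $T$ there are a linear map $\clP:Y^\delta(\T^3)\to X^\delta(\T^3)$ and a field $h\in X^\delta(\T^3)$ such that
\begin{gather*}
\|\clP f\|_{X^\delta}\les\|f\|_{Y^\delta},\qquad\|\clL\clP f-f\|_{Y^\delta}\les T^{1/8}\|f\|_{Y^\delta},\\
\|h\|_{X^\delta}\les1,\qquad\|\clL h\|_{Y^\delta}\les T^{1/8},\qquad|h_T|_0\ge\tfrac12T^{1/4+\delta}.
\end{gather*}
\end{Lemma}

\begin{proof}
Suppose that $g\in X^\delta(\T^3)$ and $\tw\in X^\delta(\R^3)$ satisfy
\begin{equation}\label{eq:inner}
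\tilde\clL\tw=-P\Div(\tu\odot\chi g).
\end{equation}
With $\Theta=\tu\odot(\tw+\chi g)$, we have
\begin{align*}
\clL(g+\Lambda\tw)-(\partial_t-\Delta)g&=\big[(\partial_t-\Delta)\Lambda\tw+P\Div(\chi\Theta)\big]\\
&\quad+P\Div\big(m\odot(g-\tw)\big)+P\Div\big(\chi\tu\odot(\Lambda\tw-\chi\tw)\big).
\end{align*}
The first term is bounded in $Y^{\delta+1/2}$ by \eqref{eq:L2} and \eqref{eq:mult}. The second is bounded in $Y^{\delta+1/8}$ by \eqref{eq:L3}. The third is bounded in $Y^{\delta+1/2}$ by \eqref{eq:prod}, \eqref{eq:L1} and $[\chi\tu]_0\les1$. Hence
\begin{equation}\label{eq:error}
\|\clL(g+\Lambda\tw)-(\partial_t-\Delta)g\|_{Y^\delta}\les T^{1/8}\big(\|g\|_{X^\delta}+\|\tw\|_{X^\delta}\big).
\end{equation}

Given $f$, let $g_t=\int_0^te^{(t-r)\Delta}f_r\,dr$. Then $\|g\|_{X^\delta}\les\|f\|_{Y^\delta}$ by \eqref{eq:interior}. By \eqref{eq:mult}, the right side of \eqref{eq:inner} has $Y^\delta$ norm $\les\|f\|_{Y^\delta}$. Let $\tw$ be the solution given by Lemma~\ref{lem:R3}, and put $\clP f=g+\Lambda\tw$. The estimates for $\clP$ follow from that lemma and \eqref{eq:error}.

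Next take $g=0$ and $\tw_t(x)=T^{\delta-\lambda}t^{\lambda-1/2}\mathsf h(x/\sqrt t)$, and put $h=\Lambda\tw$. Theorem~\ref{thm:HWY} gives $\tilde\clL\tw=0$. Since $\delta<\lambda$, we have $|\tw_t|_0\le t^{1/4+\delta}$, with equality at $t=T$. So $\|\tw\|_{X^\delta}\les1$ by \eqref{eq:interior}, and \eqref{eq:error} bounds $\clL h$. As $T\to0$, the field $\tw_T$ concentrates at the origin, so that
\[
|\chi\tw_T|_0/|\tw_T|_0\to1,\qquad|\nabla\chi\cdot\tw_T|_0/|\tw_T|_0\to0.
\]
This gives the lower bound on $|h_T|_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disc}}

Let $u_0=u_*+b$ with $b\in\bH^1$. Constants may now depend on $b$ and $\bZ$. Proposition~\ref{prop:W} provides orthogonal operators $W_t$ such that the substitution $u_t=W_tv_t$ turns \eqref{eq:NS} into
\begin{equation}\label{eq:v}
\partial_tv=F(v)+\clR_t(v),\qquad\clR_t(v)=\clR^1_tv+\clR^2_t(v,v).
\end{equation}
Here $\clR^1_t$ is linear, $\clR^2_t$ is bilinear, and
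\begin{equation}\label{eq:R}
|\clR^1_tv|_0\les t^\alpha|v|_2,\qquad|\clR^2_t(v,w)|_0\les t^\alpha\,\mathsf n(v,w).
\end{equation}
The approximating data must all be driven by the same rough path. We therefore switch on the noise only at a time $\varepsilon\in(0,T)$, and solve
\begin{equation}\label{eq:veps}
\partial_tv=F(v)+\clR_{(t-\varepsilon)^+}(v)\quad\text{on }(0,T].
\end{equation}
The bounds \eqref{eq:R} hold for the delayed operators, uniformly in $\varepsilon$.

\emph{Step 1. An approximate solution.} Let $\bar v_t=\Lambda\tu_t+e^{t\Delta}b$. By \eqref{eq:L1}, $[\bar v-\chi\tu]_{1/4}\les1$. The residual $\rho=\partial_t\bar v-F(\bar v)$ equals
\[
\big[(\partial_t-\Delta)\Lambda\tu+P\Div(\chi\tu\otimes\tu)\big]+P\Div(\bar v\otimes\bar v-\chi\tu\otimes\chi\tu)-P\Div(m\otimes\tu).
\]
By \eqref{eq:L2}, \eqref{eq:prod} and \eqref{eq:L3}, together with \eqref{eq:tu}, the three terms are bounded in $Y^{1/2}$, $Y^{1/4}$ and $Y^{1/8}$, respectively.

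\emph{Step 2. Two exact solutions.} For $i\in\{0,1\}$ we look for $v=\bar v+w$ with $w=ih+\clP f$. Equation \eqref{eq:veps} is then equivalent to $f=\Psi_i(f)$, where
\[
\Psi_i(f)=(f-\clL\clP f)-i\clL h-\rho-P\Div\big((\bar v-\chi\tu)\odot w\big)-B(w,w)+\clR_{(\cdot-\varepsilon)^+}(\bar v+w).
\]
Let $f$ lie in the unit ball of $Y^\delta(\T^3)$. By Lemma~\ref{lem:torus}, Step 1, \eqref{eq:prod} and \eqref{eq:R}, the $Y^\delta$ norms of the six terms are at most constant multiples of
\[
T^{1/8},\quad T^{1/8},\quad T^{1/8-\delta},\quad T^{1/4},\quad T^{\delta},\quad T^{\alpha-\delta}.
\]
Each of these is at most $T^\delta$. The terms are polynomials of degree at most two in $f$, and the same estimates bound their Lipschitz constants. So there is $T_0>0$, independent of $\varepsilon$, such that $\Psi_i$ is a contraction of the unit ball for $T\le T_0$. Its fixed point has norm $\les T^\delta$.

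Let $v^0$ and $v^1$ be the resulting solutions of \eqref{eq:veps}. After decreasing $T_0$,
\begin{equation}\label{eq:sep}
|v^1_T-v^0_T|_0\ge(\tfrac12-CT^\delta)\,T^{1/4+\delta}\ge\tfrac14T^{1/4+\delta}.
\end{equation}
By \eqref{eq:tu} we also have $|v^i_r-u_0|_0\les r^{1/4}$ and $|v^i_r|_1\les r^{-1/4}$. Interpolate these bounds for $v^i_r-v^i_{r/2}$ and sum over dyadic times. This shows that $u_0\in\bH^s$ and
\begin{equation}\label{eq:trace}
|v^i_r-u_0|_s\les_s r^{1/4-s/2},\qquad0\le s<\tfrac12 .
\end{equation}

\emph{Step 3. Conclusion.} Fix $t\in(0,T_0)$ and a sequence $\varepsilon_n\downarrow0$ with $t+\varepsilon_n\le T_0$. Let $v^{i,n}$ be the solutions of Step 2 for $\varepsilon=\varepsilon_n$ and $T=t+\varepsilon_n$. Put $x^{i,n}=v^{i,n}_{\varepsilon_n}$. Then (a) follows from \eqref{eq:trace}.

The path $r\mapsto v^{i,n}_{\varepsilon_n+r}$ solves \eqref{eq:v} and belongs to $L^2(0,t;\bH^2)\cap W^{1,2}(0,t;\bH^0)$. By Lemma~\ref{lem:ws}, every weak solution as in (b) satisfies $u^{i,n}_t=W_tv^{i,n}_{t+\varepsilon_n}$. The difference $d^n=u^{1,n}_t-u^{0,n}_t$ therefore obeys $|d^n|_0\ge\frac14t^{1/4+\delta}$ by \eqref{eq:sep}, and $|d^n|_1\les t^{-1/4}$. Since $|d^n|_{-1}\ge|d^n|_0^2/|d^n|_1$, this proves (b). \qed

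\appendix

\section{A priori estimate}\label{app:apriori}

The following estimate belongs to the theory of unbounded rough drivers \cite{BG,DGHT}, which was extended to arbitrary order in \cite{NV}. We prove the version that we use. Put $\rho^n_{st}=u_t-\sum_{j<n}A^j_{st}u_s$. Chen's relation gives, for $s\le r\le t$,
\begin{equation}\label{eq:chen}
u^\natural_{st}-u^\natural_{sr}-u^\natural_{rt}=\sum_{j=1}^NA^j_{rt}\,\rho^{N+1-j}_{sr}.
\end{equation}

\begin{Lemma}\label{lem:apriori}
Let $u$ satisfy \eqref{eq:rough}. Suppose that $\sup_t|u_t|_0$, $\|f\|_{L^1(0,T;\bH^{-1})}$ and $\|\bZ\|_{\alpha,T}$ are at most $R$. Put $\varpi(s,t)=t-s+\int_s^t|f_r|_{-1}\,dr$. Then
\[
|u^\natural_{st}|_{-N-1}\le C\varpi(s,t)^\gamma,\qquad|\rho^n_{st}|_{-n}\le C\varpi(s,t)^{n\alpha},\quad1\le n\le N,
\]
where $C$ depends only on $R$, $T$, $\alpha$ and the $\sigma_k$.
\end{Lemma}

\begin{proof}
Let $\varpi_0$ be a control for $u^\natural$. Put $\bar\varpi=\varpi+\varepsilon\varpi_0$, where $\varepsilon>0$ and $\varepsilon\varpi_0(0,T)\le1$. Then $M=\sup_{s<t}|u^\natural_{st}|_{-N-1}/\bar\varpi(s,t)^\gamma$ is finite.

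For $\eta>0$, let $J^\eta$ be the Fourier projection onto $\{(1-\Delta)^{1/2}\le1/\eta\}$. Let $\phi\in\bH^n$ with $|\phi|_n\le1$. Then $|\phi-J^\eta\phi|_j\le\eta^{n-j}$ for $j\le n$, and $|J^\eta\phi|_j\le\eta^{n-j}$ for $j\ge n$. We test the definition of $\rho^n$ with $\phi-J^\eta\phi$. With $J^\eta\phi$ we test the identity
\[
\rho^n_{st}=\sum_{j=n}^NA^j_{st}u_s+\int_s^tf_r\,dr+u^\natural_{st}.
\]
Writing $\bar\varpi=\bar\varpi(s,t)$, we obtain
\[
|\rho^n_{st}|_{-n}\le C\sum_{j=0}^N\bar\varpi^{j\alpha}\eta^{n-j}+\bar\varpi+M\bar\varpi^\gamma\eta^{n-N-1}.
\]
Choose $\eta=\kappa\bar\varpi^\alpha$ with $\kappa\ge1$. Since $n\alpha\le1$, this gives
\begin{equation}\label{eq:rho}
|\rho^n_{st}|_{-n}\le(C_\kappa+M/\kappa)\,\bar\varpi^{n\alpha}.
\end{equation}
So the right side of \eqref{eq:chen} is bounded in $\bH^{-N-1}$ by $C(C_\kappa+M/\kappa)\bar\varpi(s,t)^\gamma$. As $\gamma>1$ and $M<\infty$, the sewing lemma (see \cite{DGHT}) yields $M\le C'(C_\kappa+M/\kappa)$, with $C'$ independent of $\kappa$ and $\varepsilon$. Taking $\kappa$ large bounds $M$. We insert this bound into \eqref{eq:rho} and let $\varepsilon\to0$.
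\end{proof}

\section{Flow transformation and weak-strong uniqueness}\label{app:flow}

Here the $\sigma_k$ are smooth. Composition with the flow of the noise is a standard device, see for instance \cite{HLP}. We add a correction of order zero, which restores the divergence constraint.

We use Lyons' universal limit theorem \cite{Lyons}, \cite[Theorem 5.3]{LCL} in the following form. Let $G_k$ be vector fields on a Hilbert space which are bounded together with their derivatives up to order $N+1$. Let the lifts $\bZ^n$ of smooth paths $z^n$ converge in $\Cg$. Then the solutions of $\dot x=G_k(x)\dot z^{n,k}$ with a fixed initial value converge uniformly on $[0,1]$. They are $\alpha$-H\"older, with a constant depending only on $\alpha$, on the bounds for the $G_k$, and on $\sup_n\|\bZ^n\|_{\alpha,1}$.

\begin{Proposition}\label{prop:W}
For $\bZ\in\Cg$ there are $T_1>0$ and orthogonal operators $W_t$ on $\bH^0$, $0\le t\le T_1$, with $W_0=\Id$ and the following properties.
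\begin{enumerate}
\item $W_t$ and $W_t^*$ are uniformly bounded on $\bH^j$ for $|j|\le N+1$, and $|(W_t-W_s)f|_1\les|t-s|^\alpha|f|_2$.
\item $|W_tf-\sum_{n=0}^NA^n_{st}W_sf|_{-N-1}\les(t-s)^\gamma|f|_0$.
\item $W_t^*F(W_tv)=F(v)+\clR^1_tv+\clR^2_t(v,v)$ for $v\in\bH^2$, where $\clR^1_t$ and $\clR^2_t$ are continuous in $t$ and satisfy \eqref{eq:R}.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $\psi$ in a small ball of $\bW^{N+4}$ put
\[
\phi=\id+\psi,\qquad\partial_i^\psi=(\operatorname{cof}D\phi)_{il}\,\partial_l,\qquad\Delta^\psi=\partial_i^\psi\partial_i^\psi .
\]
By the Piola identity, the range of $\partial_i^\psi$ has mean zero. Let $0\le j\le N+1$. The operator $\Delta^\psi$ is a small perturbation of $\Delta$, so it is invertible between the mean-zero subspaces of $W^{j+1,2}$ and $W^{j-1,2}$.

By \eqref{eq:V} and \eqref{eq:comm}, $C_k$ is a finite sum of products of the $R_{il}$ and of smooth multipliers. Replace each $R_{il}$ by $\partial_i^\psi(\Delta^\psi)^{-1}\partial_l^\psi$, and compose each multiplier with $\phi$. This defines a bounded operator $C_k^\psi$ on $\bW^j$. It depends smoothly on $\psi$, with derivatives bounded on the ball. If $\phi$ preserves volume, then $\partial_i^\psi(g\circ\phi)=(\partial_ig)\circ\phi$ and $C_k^\psi(g\circ\phi)=(C_kg)\circ\phi$.

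Let $z$ belong to a sequence of smooth paths whose lifts converge to $\bZ$. In $\bW^{N+4}\times\bW^j$ consider
\[
\dot\psi=-\sigma_k(\id+\psi)\,\dot z^k,\qquad\dot g=C_k^\psi g\,\dot z^k,\qquad(\psi_0,g_0)=(0,f),\quad|f|_j\le1 .
\]
Multiply the vector fields by a smooth cutoff, equal to one when $\psi$ lies in a smaller ball and $|g|_j\le2$, and apply the universal limit theorem. The cutoff is inactive up to a time $T_1$, which is uniform in $z$, $f$ and $j$. Writing $g_t=\Gamma_tf$ and using linearity, we obtain
\begin{equation}\label{eq:Gamma}
|\psi_t-\psi_s|_{N+4}+\|\Gamma_t-\Gamma_s\|_{\bW^j\to\bW^j}\les|t-s|^\alpha,\qquad0\le j\le N+1.
\end{equation}
Both $\psi$ and $\Gamma f$ converge along the sequence, and \eqref{eq:Gamma} holds for the limits. After decreasing $T_1$, each $\Gamma_t$ is invertible with uniformly bounded inverse. Each $\phi_t=\id+\psi_t$ is a volume preserving diffeomorphism close to the identity in $C^{N+2}$. Define
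\[
W_tf=(\Gamma_tf)\circ\phi_t^{-1}.
\]

For smooth $z$ and $f\in\bW^{N+1}$, the chain rule gives $\partial_tW_tf=V_kW_tf\,\dot z^k$. Since $V_k$ is skew-symmetric and commutes with $P$, both $|PW_tf|_0$ and $|QW_tf|_0$ are constant. This property passes to the limit. So the invertible operator $W_t$ is orthogonal and commutes with $P$.

Part (a) follows from \eqref{eq:Gamma}, and by duality for $j<0$. For smooth $z$, the path $W_tf$ satisfies \eqref{eq:rough} with zero drift, as in \eqref{eq:smoothz}. Lemma~\ref{lem:apriori} gives (b) uniformly along the sequence, and hence in the limit. Finally,
\[
W_t^*\Delta W_t=\Gamma_t^{-1}\Delta^{\psi_t}\Gamma_t,\qquad
W_t^*B(W_tv,W_tw)=P\,\Gamma_t^{-1}\partial_i^{\psi_t}\big((\Gamma_tv)^i\,\Gamma_tw\big).
\]
Thus (c) follows from \eqref{eq:n} and from \eqref{eq:Gamma} with $s=0$.
\end{proof}

\begin{Lemma}\label{lem:ws}
Let $T\le T_1$, and let $\hat v\in L^2(0,T;\bH^2)\cap W^{1,2}(0,T;\bH^0)$ solve \eqref{eq:v}. Then every $[u,E]\in\clU(\hat v_0,\frac12|\hat v_0|_0^2,\bZ)$ satisfies $u_t=W_t\hat v_t$ on $[0,T]$.
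\end{Lemma}

\begin{proof}
Put $v_t=W_t^*u_t$ and $e_{st}=v_t-v_s-\int_s^tW_r^*F(u_r)\,dr$. Then
\[
W_te_{st}=u^\natural_{st}-\Big(W_tW_s^*-\sum_{n=0}^NA^n_{st}\Big)u_s-\int_s^t(W_tW_r^*-\Id)F(u_r)\,dr .
\]
By Proposition~\ref{prop:W}(a) and duality, $|(W_tW_r^*-\Id)f|_{-2}\les|t-r|^\alpha|f|_{-1}$. Combining this with Proposition~\ref{prop:W}(b), Lemma~\ref{lem:apriori} and $\gamma\le1+\alpha$, we get $|e_{st}|_{-N-1}\les\varpi(s,t)^\gamma$. Since $e$ is additive and $\gamma>1$, it vanishes. Hence
\[
\partial_tv=W^*F(u)\in L^{4/3}(0,T;\bH^{-1}).
\]

Let $\hat u=W\hat v$. We have $\partial_t\hat v=W^*F(\hat u)\in L^2(0,T;\bH^0)$ and $\hat v\in C([0,T];\bH^1)$. The product rule for $(v,\hat v)=(u,\hat u)$ is therefore justified by Fourier truncation. It gives
\[
(u_t,\hat u_t)=|u_0|_0^2+\int_0^t\big[(F(u_r),\hat u_r)+(u_r,F(\hat u_r))\big]\,dr.
\]
In the same way, $\hat u$ satisfies the energy equality. We combine these identities with the energy inequality for $u$. For $d=u-\hat u$ we find
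\[
\tfrac12|d_t|_0^2+\int_0^t|\nabla d_r|_0^2\,dr\le-\int_0^t(d_r\cdot\nabla\hat u_r,d_r)\,dr\les\int_0^t|\hat u_r|_1|d_r|_0^{1/2}|d_r|_1^{3/2}\,dr .
\]
The inequalities of Young and Gronwall give $d=0$.
\end{proof}

\end{document}
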